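\documentclass[a4paper,11pt,english]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry,babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{problem}{Open problem}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\bar{\F}}
\newcommand{\Qbar}{\bar{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}

\title{Tame Belyi Maps with Bounded Ramification\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be a prime, and let $X$ be a curve over $\Fbar_p$. The tame analogue of Belyi's theorem says that $X$ is a tamely ramified cover of the projective line with at most three branch values. We show that the ramification indices can be taken to be at most four when $p$ is odd and at most five when $p=2$, and that both bounds are optimal. For $p\neq3$ we also show that $X$ has a map to the line with only triple ramification, branched over any four prescribed points. It follows that for $p\nmid42$ every curve over $\Fbar_p$ is the quotient of a Hurwitz curve by a group of automorphisms.
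\end{abstract}


\section{Introduction}

Let $X$ be a curve over an algebraically closed field. A \emph{Belyi map} on $X$ is a tamely ramified cover $X\to\PP$ which is unramified outside $\{0,1,\infty\}$. It has \emph{type} $(a,b,c)$ if its ramification indices over these three points divide $a,b,c$ respectively. Belyi \cite{Belyi} showed that every curve over $\Qbar$ has such a map, and Bogomolov and Tschinkel \cite[questions 1.3--1.4]{BT} asked whether the indices can be bounded independently of the curve. Buonerba \cite{Buonerba} recently obtained the bound six. Here we answer the same question over $\Fbar_p$.

Every curve over $\Fbar_p$ has a Belyi map, by Sa\"idi \cite{Saidi} for odd $p$ and by Sugiyama and Yasuda \cite{SY} for $p=2$. The standard construction composes a tame cover with $x\mapsto x^{q-1}$ for a large power $q$ of $p$, so it gives no uniform bound. Nor can one simply reduce a map from characteristic zero, since the reduction may be wild or inseparable.

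\begin{thm}\label{thm1}
Suppose $X$ is a curve over $\Fbar_p$.
\begin{enumerate}
\item $X$ has a Belyi map whose indices are at most $4$ if $p$ is odd and at most $5$ if $p=2$. If the genus of $X$ is at least two, then no smaller bound is possible.
\item If $p\neq3$ and $B\subset\PP(\Fbar_p)$ is any set of four points, then there is a cover $X\to\PP$ which is unramified outside $B$ and whose indices are all $1$ or $3$.
\item If $p\nmid42$, then $X$ has a Belyi map of type $(2,3,7)$. Consequently there are a curve $Y$ of genus $g_Y\geq2$, a group $G$ of $84(g_Y-1)$ automorphisms of $Y$, and a subgroup $H\subseteq G$ such that $X\simeq Y/H$.
\end{enumerate}
\end{thm}

The proof is completed in section~\ref{sec:proof}. For odd $p$, part 1 is a short consequence of an idea in \cite{BT}: start with a simply ramified cover, regard its branch values as images of torsion points of an elliptic curve, and apply an isogeny. For $p=2$ simple ramification is wild, and we know of no earlier uniform bound. Part 3 should be compared with the Hurwitz curves of \cite{Buonerba}, which dominate every curve over $\Qbar$. In our setting the dominating map is moreover a quotient by automorphisms.

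Most of the work goes into finding one cover $X\to\PP$ whose indices are all $1$ or $3$, with no condition on the branch values. Such covers were studied over the complex numbers by Fried, Klassen and Kopeliovich \cite{FKK}. Schr\"oer \cite{Schroer} showed that the curves of genus $g$ which admit one form a set of dimension at least $\max\{2g-3,g\}$. We show that in characteristic $p\neq0,3$ every curve admits one (cf.~propositions~\ref{prop:odd} and~\ref{prop:two}). For $p=2$ this relies on the existence of tame covers, proved in \cite{SY}. We then send all the branch values to one prescribed point without ramifying there, using the trace map of an elliptic curve over a finite field.

The last step has no analogue over $\Qbar$, and we prove nothing in characteristic zero. It also introduces the index $2$ or $3$, so our method does not reach the following:

\begin{problem}
Suppose $1/a+1/b+1/c<1$ and $abc$ is prime to $6p$. Does every curve over $\Fbar_p$ have a Belyi map of type $(a,b,c)$?
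\end{problem}

\subsection{Notation}

We use the following symbols in all sections:

\begin{itemize}
\item $k$ : an algebraically closed field of characteristic $p>0$
\item $X$ : a curve over $k$, of genus $g$
\item $K$ : the function field of $X$
\item $K_x$ : the completion of $K$ at $x\in X(k)$
\item $\TT_X$ : the tangent sheaf of $X$
\item $L(D)$ : the space of $u\in K$ with $\dv(u)\geq-D$, together with $0$
\item $D_x$ : the multiplicity of $x$ in the divisor $D$
\item $e_x(f)$ : the ramification index of $f$ at $x$
\end{itemize}
Curves are smooth, projective and connected unless we say otherwise, and a \emph{cover} is a finite separable morphism. We identify a finite set of points with the corresponding reduced divisor.


\section{Covers of the line}

\subsection{Ramification}

Suppose $f:X\to\PP$ is a cover. Its ramification divisor $\Ram(f)$ is the divisor of zeros of $\TT_X\to f^*\TT_{\PP}$, so it is the sum of $\dv(df)$ and twice the polar divisor of $f$. It has multiplicity at least $e_x(f)-1$ at $x$, with equality when $p\nmid e_x(f)$.

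For $p\neq3$, we say that $f$ has \emph{triple ramification} if $e_x(f)\in\{1,3\}$ for every $x$. If $p\geq5$, then $e_x(f)=3$ exactly when $\Ram(f)_x=2$. In that case $f$ has triple ramification if and only if $\Ram(f)$ is twice a reduced divisor.

\begin{lem}\label{lem:lower}
If $g\geq2$, then every Belyi map on $X$ has an index which is at least $4$. If moreover $p=2$, then it has one which is at least $5$.
\end{lem}

\begin{proof}
Suppose the map has degree $n$ and there are $r$ points over $\{0,1,\infty\}$. The Riemann--Hurwitz formula reads $2g-2=n-r$. If all indices are at most $3$, then $r\geq n$ and so $g\leq1$. When $p=2$ the indices are odd.
\end{proof}

We will construct covers over fields of power series, and the next lemma brings them back to $k$:

\begin{lem}\label{lem:field}
Suppose $p\neq3$, and let $k'$ be an algebraically closed extension of $k$. If $X_{k'}$ has a cover of $\PP$ with triple ramification, then so does $X$.
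\end{lem}

\begin{proof}
The morphisms $X\to\PP$ of a given positive degree form a scheme $M$ of finite type over $k$. For each $j$, the pairs $(f,x)$ with $e_x(f)\geq j$ form a closed subset of $M\times X$. Hence the locus of $f$ whose indices all lie in $\{1,3\}$ is constructible, and if it has a $k'$-point, then it has a $k$-point. Such an $f$ is separable because its indices are prime to $p$.
\end{proof}

\subsection{Latt\`es Maps}

Let $E$ be an elliptic curve over $k$, and let $\mu$ be a cyclic group of automorphisms of $E$ of order $d\in\{2,3\}$, where $d\neq p$. Write $\pi:E\to E/\mu\simeq\PP$ for the quotient map.

\begin{lem}\label{lem:lattes}
If $\alpha:E\to E$ is a separable isogeny commuting with $\mu$, then there is a cover $\varphi_\alpha:\PP\to\PP$ satisfying $\varphi_\alpha\circ\pi=\pi\circ\alpha$. Its indices are $1$ or $d$, and its branch values are branch values of $\pi$.
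\end{lem}

\begin{proof}
The cover $\pi\circ\alpha$ is $\mu$-invariant, so it factors through $\pi$. Since $\alpha$ is \'etale, every $R\in E(k)$ satisfies $e_{\pi(R)}(\varphi_\alpha)\,e_R(\pi)=e_{\alpha(R)}(\pi)$.
\end{proof}


\section{Characteristic at least five}\label{sec:odd}

In this section $p\geq5$. We first find a cover whose ramification divisor is even, and then we deform it, keeping $X$ fixed, until half of that divisor is reduced. The search for exact differentials with even divisor is the usual approach to odd ramification (cf.~\cite{AP}). Removing obstructions by means of many movable branch values is an idea familiar from \cite{GHS}.

\subsection{Free Covers}

Given a cover $f:X\to\PP$, define a sheaf $N$ of finite length by the exact sequence
\begin{equation}\label{eqn:normal}
	0\to\TT_X\to f^*\TT_{\PP}\to N\to0.
\end{equation}
Suppose $e_x(f)=3$, and let $z,w$ be local parameters at $x,f(x)$. The stalk $N_x$ is $(k[[z]]/z^2)\,\partial_w$, and we write $\ell_x\subset N_x$ for the line spanned by $\partial_w$. Changing $w$ multiplies $\partial_w$ by a unit which is constant modulo $z^3$, so $\ell_x$ does not depend on the parameters.

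We call $f$ \emph{free} if the connecting map of (\ref{eqn:normal}) restricts to a surjection
\[
	\bigoplus_{e_x(f)=3}\ell_x\longrightarrow H^1(X,\TT_X).
\]
If $f(x)\neq\infty$, then the image of $\ell_x$ is spanned by the principal part at $x$ of the vector field $1/df$. By Serre duality, $f$ is therefore free as soon as the following holds: for each non-zero regular quadratic differential $\xi$ on $X$, there is an $x$ with
\begin{equation}\label{eqn:free}
	e_x(f)=3,\quad f(x)\neq\infty,\quad \Res_x(\xi/df)\neq0.
\end{equation}

\subsection{Exact Differentials}

Recall that the Cartier operator $\CC$ is an additive surjection from the space of rational differentials on $X$ to itself. It satisfies $\CC(a^p\omega)=a\,\CC(\omega)$, and its kernel consists of the exact differentials. It extends continuously to each $K_x$ with the same properties (cf.~\cite{Serre}).

\begin{lem}\label{lem:start}
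There is a free cover $f:X\to\PP$ of degree greater than $g$ such that $\Ram(f)=2R$ and $R_x\leq p-1$ for every $x$.
\end{lem}

\begin{proof}
Given a point $x$, a local parameter $z$ and a constant $c$, consider the local differential
\[
	\omega_x=z^2(1+cz)\,dz=d(z^3/3+cz^4/4).
\]
If $\xi=(\xi_0+\xi_1z+\cdots)\,dz^2$, then $\Res_x(\xi/\omega_x)=\xi_1-c\xi_0$. For a given $\xi\neq0$ we can choose $x$ outside any finite set, and then $c$, so that this is non-zero. The regular quadratic differentials form a space of finite dimension. Hence there is a finite set $\Xi\subset X(k)$, with a choice of $\omega_x$ for each $x\in\Xi$, such that no non-zero regular $\xi$ satisfies $\Res_x(\xi/\omega_x)=0$ for all $x\in\Xi$. We enlarge $\Xi$ so that
\[
	\#\Xi\geq g-1+p(2g+1).
\]

The canonical class is divisible by two, so there is a non-zero rational differential $\eta$ with even divisor. The formula
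\[
	Q(s)=\big(\CC(s^2\eta)/\eta\big)^p
\]
defines a quadratic form on the $p$-dimensional $K^p$-vector space $K$. Its bilinear form is the composite of multiplication in the field $K$ with a non-zero linear form, thus $Q$ is non-degenerate. Tsen's theorem implies $Q$ is isotropic. The variety of non-zero isotropic vectors is therefore smooth and rational over $K^p$, and so it satisfies weak approximation.

For $x\in\Xi$, the element $\omega_x/\eta\in K_x$ has even order, hence it equals $s_x^2$ for some $s_x\in K_x$. We have $K_x=K\otimes_{K^p}K_x^p$, and $Q(s_x)=0$ since $\omega_x$ is exact. Approximating the $s_x$ by an isotropic $s\in K$, we obtain an exact differential $\omega=s^2\eta$ such that
\[
	\omega\equiv\omega_x \pmod{z^4\,dz},\quad\forall x\in\Xi.
\]

Write $\dv(\omega)=2R_0-2pD$, where the multiplicities of $R_0$ lie between $0$ and $p-1$. Each point of $\Xi$ has multiplicity one in $R_0$ and zero in $D$, and
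\[
	\deg(D)=(\deg(R_0)-g+1)/p\geq2g+1.
\]
Thus $D$ is very ample, and there is an $a\in K^\times$ such that $\dv(a)=D-\Sigma$ with $\Sigma$ reduced and disjoint from $R_0$. The differential $a^{2p}\omega$ is again exact, say $a^{2p}\omega=dh$, and its divisor is $2R_0-2p\Sigma$.

For each $x\in X(k)$, write the Laurent expansion of $h$ as $h_x+b_x^p$, where no exponent in $h_x$ is divisible by $p$. Then $\ord_x(h_x)=\ord_x(dh)+1$, and $b_x\in K_x$ is regular for almost all $x$. Since $H^1(X,\OO(\Sigma))=0$, there is a $b\in K$ with $\ord_x(b-b_x)\geq-\Sigma_x$ for every $x$. The function
\[
	f=h-b^p=h_x+(b_x-b)^p
\]
is regular outside $\Sigma$ and has a pole of order exactly $2p-1$ at each point of $\Sigma$. Hence $\deg(f)>g$ and
\[
	\Ram(f)=2R_0+2(p-1)\Sigma.
\]
Finally, if $x\in\Xi$, then $a$ is a unit at $x$, so $df$ is congruent modulo $z^4\,dz$ to a non-zero multiple of $\omega_x$. The choice of $\Xi$ now gives (\ref{eqn:free}), and $f$ is free.
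\end{proof}

\subsection{Deformations}

\begin{prop}\label{prop:odd}
If $p\geq5$, then there is a cover $X\to\PP$ with triple ramification.
\end{prop}

\begin{proof}
Let $f,R$ be as in lemma~\ref{lem:start}, and change the coordinate on $\PP$ so that $\infty$ is not a branch value. This affects neither $R$ nor freeness. The degree of $f^*\TT_{\PP}$ exceeds $2g-2$, so $H^1(X,f^*\TT_{\PP})=0$. The scheme of morphisms $X\to\PP$ is thus smooth at $f$, with tangent space $H^0(X,f^*\TT_{\PP})$ (cf.~\cite[ch.~II, th.~1.7]{Kollar}). Let $\Lambda$ be its complete local ring at $f$, and let $\tilde f$ be the universal deformation.

Suppose $x$ has multiplicity $m\geq1$ in $R$, and let $z$ be a local parameter at $x$. Weierstrass preparation, followed by completing the square, gives a unique expression
\[
	\partial\tilde f/\partial z=U\cdot(S^2+T),
\]
where $U\in\Lambda[[z]]$ is a unit, $S\in\Lambda[z]$ is monic of degree $m$, and $T\in\Lambda[z]$ has degree less than $m$. Modulo the maximal ideal, $S$ and $T$ reduce to $z^m$ and $0$, and $U$ reduces to a unit $U_0\in k[[z]]$. A tangent vector $v$ is given near $x$ by a series $v(z)$, and the derivatives $\dot S,\dot T$ along $v$ satisfy
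\begin{equation}\label{eqn:firstorder}
	v'(z)\equiv U_0\cdot(2z^m\dot S+\dot T)\pmod{z^{2m}}.
\end{equation}

Since $f$ is free, $H^0(X,f^*\TT_{\PP})$ surjects onto the quotient of $H^0(X,N)$ by the sum of the lines $\ell_x$. That is, we may prescribe $v(z)$ modulo $z^{2m}$ simultaneously at all points of $R$, except for the constant terms at the points with $m=1$. Because $m<p$, we may in particular prescribe $v'(z)$ modulo $z^m$. By (\ref{eqn:firstorder}), the coefficients of all the polynomials $T$ have linearly independent differentials. They cut out a smooth formal subscheme $Z$, whose tangent space consists of the $v$ satisfying $v'(z)\equiv0\pmod{z^m}$ at every point of $R$.

Choose $v$ so that at each point of $R$, modulo $z^{2m}$,
\[
	v(z)\equiv
	\begin{cases}
	\text{a constant} & \text{if } m=1,\\
	z^{m+1} & \text{if } 2\leq m\leq p-2,\\
	z^{m+2} & \text{if } m=p-1.
	\end{cases}
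\]
Then $v$ is tangent to $Z$. By (\ref{eqn:firstorder}), we have $\dot S(0)\neq0$ in the second case. In the third case $m\geq4$, and $\dot S$ has a simple zero at $z=0$.

Take a $k[[t]]$-point of $Z$ with tangent vector $v$, and regard each $S=z^m+t\dot S+O(t^2)$ as a polynomial over $k[[t]]$. In the first case $S$ is linear. In the second it is an Eisenstein polynomial of degree less than $p$. In the third, its Newton polygon shows that it is the product of a linear polynomial and an Eisenstein polynomial of degree $p-2>1$. In every case $S$ is separable over $k((t))$.

The ramification divisor of the resulting cover over $k[[t]]$ is the disjoint union of the schemes $S^2=0$. Over an algebraic closure of $k((t))$ it is therefore twice a reduced divisor, and lemma~\ref{lem:field} concludes the proof.
\end{proof}


\section{Characteristic two}\label{sec:two}

In this section $p=2$. Every exact differential now has even divisor, so we need a different argument. We use the following result of \cite{SY}: \emph{every curve over an algebraically closed field of characteristic two admits a tamely ramified cover of $\PP$}. The idea of modifying a function by fourth powers also comes from that paper.

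\subsection{Pseudo-tame Functions}

Following \cite{SY}, we call $f\in K$ \emph{pseudo-tame} if for every $x\in X(k)$ there is a $\beta_x\in K$ such that $f+\beta_x^4$ has odd order at $x$. A tame cover is pseudo-tame, with constant $\beta_x$, and adding a fourth power preserves the property.

\begin{lem}\label{lem:poles}
For every $n$ there is a pseudo-tame function with at least $n$ simple poles.
\end{lem}

\begin{proof}
We first check that the reciprocal of a pseudo-tame function $f$ is pseudo-tame. Fix $x$, and write $f=\phi+\beta^4$ with $\ord_x(\phi)$ odd. If $\ord_x(\phi)<\ord_x(\beta^4)$, then $1/f$ has odd order. Otherwise $\ord_x(f)=\ord_x(\beta^4)$, and $1/f+1/\beta^4=\phi/(f\beta^4)$ has odd order.

Now let $h$ be a tame cover, and let $x_1,\ldots,x_n$ be distinct points at which $h$ is finite and unramified. Choose $c\in K$ with $c(x_i)^4=h(x_i)$ for all $i$. Then $1/(h+c^4)$ is pseudo-tame and has a simple pole at each $x_i$.
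\end{proof}

Fix a pseudo-tame function $f_0$, and let $V\subset X$ be the open set on which it is finite and unramified. For $x\in V$ we take $\beta_x$ to be the constant $f_0(x)^{1/4}$, and at a simple pole we take $\beta_x=0$. At each of the finitely many other points we fix a choice of $\beta_x$. These choices remain valid over any algebraically closed extension of $k$.

The divisor of $df_0$ is even, so it can be written uniquely as $-2I-4D$ with $I$ reduced and effective. Both $I$ and $D$ are supported outside $V$, and we have
\begin{equation}\label{eqn:orders}
	\ord_x(f_0+\beta_x^4)=1-2I_x-4D_x,
	\qquad
	\deg(D+I)=(\#I+1-g)/2.
\end{equation}
A simple pole of $f_0$ lies in $I$ and has multiplicity zero in $D$.

\begin{lem}\label{lem:criterion}
Suppose $u\in K^\times$ satisfies $\dv(u)=\Sigma-D-J$ for finite sets $\Sigma\subset V$ and $J\subseteq I$. If
\begin{equation}\label{eqn:obstruction}
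	\sum_{x\in X(k)}\Res_x(\beta_x\,\omega/u)=0
\end{equation}
for every regular differential $\omega$, then there is a cover $X\to\PP$ with triple ramification.
\end{lem}

\begin{proof}
By Serre duality, (\ref{eqn:obstruction}) says that the principal parts of the $\beta_x/u$ have trivial class in $H^1(X,\OO_X)$. Thus there is a $b\in K$ such that $b+\beta_x/u$ is regular at $x$ for every $x$. Consider
\[
	f=f_0/u^4+b^4=(f_0+\beta_x^4)/u^4+(b+\beta_x/u)^4.
\]
By (\ref{eqn:orders}), the first term on the right has order $1-2I_x+4J_x-4\Sigma_x$ at $x$. This is $3$ on $J$, $-3$ on $\Sigma$, $-1$ on $I\smallsetminus J$, and $1$ elsewhere. The second term differs from a constant by a function of order at least $4$. Therefore $e_x(f)\in\{1,3\}$ for every $x$.
\end{proof}

\subsection{Removing the Obstruction}

A zero of $u$ which approaches a simple pole of $f_0$ contributes a large term to (\ref{eqn:obstruction}). We let $2g$ zeros do this, at rates chosen so that the sum vanishes.

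\begin{prop}\label{prop:two}
If $p=2$, then there is a cover $X\to\PP$ with triple ramification.
\end{prop}

\begin{proof}
We may suppose $g\geq1$. By lemma~\ref{lem:poles} we may also suppose $f_0$ has at least $13g+1$ simple poles. Let $I_0=\{P_1,\ldots,P_{2g}\}$ consist of $2g$ of them, and put $J=I\smallsetminus I_0$. By (\ref{eqn:orders}),
\[
	\deg(D+J-I_0)=\deg(D+I)-4g\geq2g+1,
\]
so $D+J-I_0$ is very ample and non-special. The first property gives a $u_0\in K^\times$ and distinct points $Q_1,\ldots,Q_r\in V$ with
\[
	\dv(u_0)=I_0+Q_1+\cdots+Q_r-D-J.
\]
The second gives $u_1,\ldots,u_{2g}\in L(D+J)$ with $u_j(P_i)=\delta_{ij}$.

Let $\Lambda=k[[\e_1,\ldots,\e_{2g}]]$. The function $1/f_0$ is a local parameter at $P_i$, and we write $x_i\in X(\Lambda)$ for the point reducing to $P_i$ at which it has the value $\e_i$. The matrix $(u_j(x_i))$ reduces to the identity. Hence there are unique $c_j$ in the maximal ideal of $\Lambda$ such that
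\[
	u=u_0+c_1u_1+\cdots+c_{2g}u_{2g}
\]
vanishes at every $x_i$. By Hensel's lemma, the remaining zeros of $u$, as a section of $\OO(D+J)$, are points $y_1,\ldots,y_r\in X(\Lambda)$ reducing to $Q_1,\ldots,Q_r$.

Let $k'$ be an algebraic closure of $k((t))$, and specialize each $\e_i$ to a non-zero element of $t\,k[[t]]$. The $x_i$ and $y_j$ become distinct points of $V(k')$, so the divisor of $u$ has the form required in lemma~\ref{lem:criterion}. The fourth power of the left side of (\ref{eqn:obstruction}), taken over $k'$, is
\[
	\sum_{i=1}^{2g}\frac{1}{\e_i}\Big(\frac{\omega}{du}(x_i)\Big)^4
	+\sum_{j=1}^{r}f_0(y_j)\Big(\frac{\omega}{du}(y_j)\Big)^4
	+\sum_{x\notin V\cup I_0}\Res_x(\beta_x\,\omega/u)^4.
\]
The points of $I_0$ contribute nothing, since $\beta_x=0$ there. The values of $\omega/du$ in this expression lie in $\Lambda$ because $u_0$ has simple zeros at the $P_i$ and $Q_j$. The residues in the last sum also lie in $\Lambda$, because at those points the leading Laurent coefficient of $u$ is a unit of $\Lambda$. Letting $\omega$ run through a basis $\omega_1,\ldots,\omega_g$ of the regular differentials, we find that (\ref{eqn:obstruction}) is an equation
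\begin{equation}\label{eqn:system}
	\Gamma_0(\e)+\sum_{i=1}^{2g}\e_i^{-1}\,\Gamma_i(\e)=0
\end{equation}
with $\Gamma_0,\ldots,\Gamma_{2g}\in\Lambda^g$. For $i\geq1$, the entries of $\Gamma_i(0)$ are the fourth powers of the values $(\omega_l/du_0)(P_i)$.

No non-zero regular differential vanishes at $2g-1$ points, and raising the entries of a matrix to the fourth power preserves its rank. Hence any $2g-1$ of the vectors $\Gamma_1(0),\ldots,\Gamma_{2g}(0)$ span $k^g$. Since $k$ is infinite, there is a relation $\sum_i\bar w_i\,\Gamma_i(0)=0$ in which every $\bar w_i$ is non-zero.

Substitute $\e_i=t/w_i$ in (\ref{eqn:system}) and multiply by $t$. This gives $g$ equations in $k[[t,w_1-\bar w_1,\ldots,w_{2g}-\bar w_{2g}]]$. Modulo $t$ they form the linear system $\sum_iw_i\,\Gamma_i(0)=0$, which has rank $g$ and the solution $w=\bar w$. Hensel's lemma yields a solution with $w_i\in\bar w_i+t\,k[[t]]$, and the corresponding $\e_i$ are non-zero elements of $t\,k[[t]]$ satisfying (\ref{eqn:system}). Thus lemma~\ref{lem:criterion} applies over $k'$, and lemma~\ref{lem:field} concludes the proof.
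\end{proof}


\section{Moving branch values}\label{sec:move}

In this section $k=\Fbar_p$ and $p\neq3$. Let $E$ be the elliptic curve $y^3=x(x-1)$, with origin at infinity. The group $\mu_3$ acts by scaling $y$, and the quotient map $\pi=x$ has branch values $0,1,\infty$.

\begin{prop}\label{prop:move}
Suppose $A\subset\PP(k)$ is finite and $\lambda\in k\smallsetminus\{0,1\}$. Then there is a Belyi map $\varphi:\PP\to\PP$ with triple ramification such that $\varphi(a)=\lambda$ for every $a\in A$.
\end{prop}

\begin{proof}
After a change of coordinate on the source, we may suppose $A=\{a_1,\ldots,a_n\}$ lies in the affine line and that no difference $a_i-a_j$ equals $1$. Choose $P\in E(k)$ with $\pi(P)=\lambda$. Let $\F_q$ be a finite field over which $P$, the $a_i$ and the cube roots of unity are rational, and let $F$ be the $q$-Frobenius endomorphism of $E$.

The Lang isogeny $F-1$ is \'etale, so
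\[
	\psi:E\to\PP,\qquad R\mapsto\pi\big(P+(F-1)R\big)
\]
is a tame cover, defined over $\F_q$, with branch values $0,1,\infty$. Let $L_i/k(t)$ be the Galois closure of the extension defined by $\psi(R)=a_i+t$. It is tame and is ramified only over $-a_i$, $1-a_i$ and $\infty$. The pairs $\{-a_i,1-a_i\}$ are disjoint, so the intersection of $L_i$ with the compositum of the other $L_j$ is tame and unramified outside $\infty$. The Riemann--Hurwitz formula implies this intersection is $k(t)$, and thus the $L_i$ are linearly disjoint.

It follows that the affine curve
\[
	W=\big\{\,(t,R_1,\ldots,R_n)\ :\ \psi(R_i)=a_i+t\notin\{0,1,\infty\}\ \text{ for all }i\,\big\}
\]
is geometrically irreducible over $\F_q$. By the Weil bound, $W(\F_{q^m})$ is non-empty for $m\gg0$. Choose such an $m$ which is congruent to $1$ modulo the order of $P$, and choose a point $(t,R_1,\ldots,R_n)\in W(\F_{q^m})$.

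The endomorphism $\alpha=1+F+\cdots+F^{m-1}$ commutes with $\mu_3$, and it is a separable isogeny since its differential is the identity. Moreover,
\[
	\alpha\big(P+(F-1)R_i\big)=mP+(F^m-1)R_i=P.
\]
The cover $\varphi_\alpha$ of lemma~\ref{lem:lattes} therefore satisfies $\varphi_\alpha(a_i+t)=\pi(P)=\lambda$ for every $i$, and we take $\varphi(z)=\varphi_\alpha(z+t)$.
\end{proof}


\section{Proof of Theorem~\ref{thm1}}\label{sec:proof}

Let $X$ be a curve over $k=\Fbar_p$. We proceed in four steps:
\begin{enumerate}
\item We combine sections~\ref{sec:odd}--\ref{sec:move} to obtain part 2.
\item We compose with a power map to obtain part 1 for $p\neq3$.
\item We prove part 1 for $p=3$ using simple ramification.
\item We compose with a Belyi map of degree $28$ to obtain part 3.
\end{enumerate}

\subsubsection*{Step 1}

Suppose $p\neq3$, and choose the coordinate so that $B=\{0,1,\infty,\lambda\}$. Proposition~\ref{prop:odd} or~\ref{prop:two} gives a cover $f:X\to\PP$ with triple ramification. Let $A$ be its set of branch values, and let $\varphi$ be as in proposition~\ref{prop:move}. Then $\varphi\circ f$ is unramified outside $B$. Since $\lambda$ is not a branch value of $\varphi$, the cover $\varphi$ is unramified at every point of $A$. Hence at most one factor in
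\[
	e_x(\varphi\circ f)=e_x(f)\,e_{f(x)}(\varphi)
\]
differs from $1$, and $\varphi\circ f$ has triple ramification. This proves part 2, which we will use in the following form:

\begin{lem}\label{lem:transfer}
Suppose $p\neq3$, and let $\beta:\PP\to\PP$ be a Belyi map of type $(a,3,c)$ which is unramified at four distinct points of $\beta^{-1}(1)$. Then there is a cover $f:X\to\PP$ such that $\beta\circ f$ is a Belyi map of type $(a,3,c)$.
\end{lem}

\begin{proof}
Apply part 2 with $B$ the set of these four points. The index of $\beta\circ f$ at $x$ is $1$ or $3$ if $f(x)\in B$, and it is $e_{f(x)}(\beta)$ otherwise.
\end{proof}

\subsubsection*{Step 2}

Suppose $p\neq3$. If $n\geq4$ is prime to $p$, then lemma~\ref{lem:transfer} applies to $\beta(z)=z^n$, so $X$ has a Belyi map of type $(n,3,n)$. We take $n=4$ if $p$ is odd and $n=5$ if $p=2$. The optimality of the bounds, for every $p$, is lemma~\ref{lem:lower}.

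\subsubsection*{Step 3}

The following argument, which is based on \cite{BT}, works for every odd $p$ and in particular for $p=3$. By \cite[prop.~8.1]{Fulton}, every curve over an algebraically closed field of characteristic different from two has a cover $f:X\to\PP$ whose indices are at most $2$.

Let $\pi:E'\to\PP$ be the double cover branched over the set $\mu_4$ of fourth roots of unity. With the point over $1$ as origin, $E'$ is an elliptic curve and $\pi$ is its quotient by $\{\pm1\}$. Choose a finite field over which $E'$, $\pi$ and all points above the branch values of $f$ are defined, and let $F$ be the corresponding Frobenius endomorphism. Apply lemma~\ref{lem:lattes} to $\alpha=F-1$. The cover $\varphi_\alpha$ sends each branch value of $f$ to $1$, is branched only over $\mu_4$, and has indices at most $2$. Thus $\varphi_\alpha\circ f$ is unramified outside $\mu_4$ and its indices divide $4$. Its fourth power is a Belyi map of type $(4,4,4)$, which completes the proof of part 1.

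\subsubsection*{Step 4}

Suppose $p\nmid42$. The group $\GL_3(\F_2)$, of order $168$, is generated by three elements of orders $2,3,7$ whose product is $1$. On the seven non-zero vectors of $\F_2^3$ they have cycle types
\[
	(2,2,1,1,1),\qquad(3,3,1),\qquad(7).
\]
By Grothendieck's specialization theorem \cite[exp.~XIII]{SGA1}, a complex Belyi map whose monodromy group has order prime to $p$ has a counterpart over $k$ with the same ramification indices. Hence there is a Belyi map $\beta_1$ over $k$ of degree $7$ with these indices over $0,1,\infty$. Its source has genus zero by the Riemann--Hurwitz formula.

Let $\beta_2:\PP\to\PP$ be the Galois cover with group $\{\pm1\}^2$ branched over the three unramified points of $\beta_1^{-1}(0)$. Then $\beta=\beta_1\circ\beta_2$ has type $(2,3,7)$, and it is unramified at the four points above the unramified point of $\beta_1^{-1}(1)$. Lemma~\ref{lem:transfer} gives a Belyi map $\beta\circ f$ on $X$ of type $(2,3,7)$.

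Finally, let $Y\to\PP$ be the Galois closure of $\beta\circ f$, with group $G$, and let $H\subseteq G$ be the subgroup fixing $K$, so that $X\simeq Y/H$. The closure is tame, and its inertia groups over $0,1,\infty$ have orders dividing $2,3,7$. These orders are exactly $2,3,7$ since $Y\to\PP$ factors through $\beta_1$. Therefore
\[
	2g_Y-2=\#G\cdot\Big(1-\frac12-\frac13-\frac17\Big)=\frac{\#G}{42},
\]
that is, $g_Y\geq2$ and $\#G=84(g_Y-1)$.~~Q.E.D.


\begin{thebibliography}{99}

\bibitem{AP} M.~Artebani and G.~P.~Pirola, \emph{Algebraic functions with even monodromy}, Proc. Amer. Math. Soc. \textbf{133} (2005), 331--341.

\bibitem{Belyi} G.~V.~Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 267--276.

\bibitem{BT} F.~Bogomolov and Yu.~Tschinkel, \emph{Unramified correspondences}, in: Algebraic number theory and algebraic geometry, Contemp. Math. \textbf{300}, Amer. Math. Soc., 2002, 17--25.

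\bibitem{Buonerba} F.~Buonerba, \emph{Belyi maps with bounded ramification and universal curves}, preprint (2026), arXiv:2612.27302.

\bibitem{FKK} M.~Fried, E.~Klassen and Y.~Kopeliovich, \emph{Realizing alternating groups as monodromy groups of genus one covers}, Proc. Amer. Math. Soc. \textbf{129} (2001), 111--119.

\bibitem{Fulton} W.~Fulton, \emph{Hurwitz schemes and irreducibility of moduli of algebraic curves}, Ann. of Math. \textbf{90} (1969), 542--575.

\bibitem{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem{Kollar} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{Saidi} M.~Sa\"idi, \emph{Rev\^etements mod\'er\'es et groupe fondamental de graphe de groupes}, Compositio Math. \textbf{107} (1997), 319--338.

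\bibitem{Schroer} S.~Schr\"oer, \emph{Curves with only triple ramification}, Ann. Inst. Fourier \textbf{53} (2003), 2225--2241.

\bibitem{Serre} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, in: Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem{SY} Y.~Sugiyama and S.~Yasuda, \emph{Belyi's theorem in characteristic two}, Compositio Math. \textbf{156} (2020), 325--339.

\end{thebibliography}

\end{document}
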